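\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\ev}[1]{{#1}_{\bar{0}}}
\newcommand{\od}[1]{{#1}_{\bar{1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\la}{\lambda}
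\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[The Super Kac-Weisfeiler Property]
{A Short Proof of the Super Kac-Weisfeiler Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang and Zhao on the
$p$-power and $2$-power divisibility of dimensions of modules over
basic classical Lie superalgebras. A rescaling turns a module with
nilpotent $p$-character into a module of the same dimension over a
Weyl-Clifford superalgebra. General $p$-characters are handled by
following one highest weight vector. Premet's theorem is not used.
We also show that the original statement fails for certain
$p$-characters of $D(2,1;\alpha)$ with $\alpha \notin \Fp$, and we
determine these exactly.
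\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $K$ be an algebraically closed field of characteristic $p>2$.
Kac and Weisfeiler \cite{KW} conjectured that, for the Lie algebra of
a reductive group over $K$, a module with $p$-character $\chi$ has
dimension divisible by $p^{d/2}$, where $d$ is the dimension of the
coadjoint orbit of $\chi$. Under mild hypotheses this was proved by
Premet \cite{Pr1}. Other proofs were found by Premet-Skryabin
\cite{PS} and by Skryabin \cite{Skr}.

Wang and Zhao \cite{WZ} extended the problem to a restricted Lie
superalgebra $\g=\ev\g\oplus\od\g$. Extend $\chi\in\ev\g^*$ by zero
on $\od\g$, and let $d_0|d_1$ be the codimension of
$\g_\chi=\{y\in\g \mid \chi([y,\g])=0\}$. Put
\[
\kappa(\g,\chi)=p^{d_0/2}\,2^{\lceil d_1/2\rceil},
\]
where $\lceil a\rceil$ is the least integer $\ge a$ (written
$\lfloor a\rfloor$ in \cite{WZ}). The pair $(\g,\chi)$ has the
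{\em Super KW Property} if $\kappa(\g,\chi)$ divides the dimension of
every finite-dimensional module over the reduced enveloping
superalgebra $U_\chi(\g)$.

\subsection{}
The main result of Wang and Zhao \cite[Theorem~5.6]{WZ} asserts this
property for all $\chi$ and all $\g$ in Table~1.

\begin{center}
\medskip
\begin{tabular}{|c|c|}
\hline
$\g$ & Condition \\
\hline
$\gl(m|n)$, \ $\osp(m|2n)$ & $p>2$\\
\hline
$\fsl(m|n)$ & $p>2$, \ $p\nmid m-n$\\
\hline
$D(2,1;\alpha)$, \ $\alpha\in K\setminus\{0,-1\}$ & $p>3$\\
\hline
$F(4)$, \ $G(3)$ & $p>15$\\
\hline
\end{tabular}

\smallskip
TABLE 1
\medskip
\end{center}

The purpose of this paper is to give a short proof.

\begin{theorem}\label{th:main}
Let $\g$ be as in Table~1, with $\alpha\in\Fp$ in case
$\g=D(2,1;\alpha)$. Then $(\g,\chi)$ has the Super KW Property for
every $\chi\in\ev\g^*$.
\end{theorem}

The condition on $\alpha$ does not appear in \cite{WZ}, but it is
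necessary. For each $\alpha\notin\Fp$, the superalgebra
$D(2,1;\alpha)$ has a module of dimension $8p^3$ whose $p$-character
satisfies $\kappa(\g,\chi)=16p$ (Example~\ref{ex:counter}).
Theorem~\ref{th:D} determines, for arbitrary $\alpha$, the
$p$-characters for which the property holds. Thus we prove the
assertion of \cite[Theorem~5.6]{WZ} for every pair $(\g,\chi)$ for
which it is true, and disprove it for the others.

\subsection{}
We know of two earlier proofs. For nilpotent $\chi$, Wang and Zhao
construct, type by type, a $\Z$-grading of $\g$ in which $\g_\chi$
has no negative part. They then adapt the freeness theorem of
\cite{Skr} to a subalgebra built from this grading. Zhao \cite{Z}
instead carries the method of \cite{PS} over to superalgebras. That
argument uses a projective family of superalgebras, associated cones,
a description of $\g$-simple commutative superalgebras, and an
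imprimitivity theorem. To reach general $\chi$, both proofs rely on
the Morita equivalence \cite[Theorem~5.2]{WZ}. This is modeled on
Friedlander-Parshall \cite{FP}, and it needs in addition odd
reflections and an inspection of the systems of simple roots.

Our proof uses none of these results, nor Premet's theorem. Its
inputs are the PBW theorem, the root data of $\g$, and the standard
facts on reductive groups stated in Section~\ref{sec:basics}.

\subsection{}
In Section~\ref{sec:nil} we treat nilpotent $p$-characters. All we
ask of a grading $\g=\bigoplus_i\g(i)$ is that $\chi$ be supported on
$\g(-2)$. For $x\in\g(i)$, the elements
$\tilde x=t^{i+1}(x-\chi(x))$ then satisfy
\[
[\tilde x,\tilde y]=\chi([x,y])+t\,\widetilde{[x,y]}.
\]
Given a module $M$, they preserve a $K[t]$-lattice in $M[t,t^{-1}]$.
Modulo $t$ we obtain a module of dimension $\dim M$ over a
Weyl-Clifford superalgebra, and for such modules the divisibility is
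linear algebra.

The idea of proving divisibility by degeneration is due to Premet and
Skryabin \cite{PS}, whose limit algebra is commutative. Our exponent
$i+1$ is a shift of the Kazhdan degree $i+2$ familiar from finite
$W$-algebras \cite{Pr2, GG}. The shift keeps the form $\chi([x,y])$
alive in the limit, so that we can degenerate the module itself
rather than its annihilator. In characteristic zero, the Weyl algebra
of $\g/\g_\chi$ plays a related role in Losev's decomposition theorem
\cite{Lo}.

In Section~\ref{sec:gen} we prove Theorem~\ref{th:main}. In place of
a Morita equivalence we need only a dimension formula for simple
modules. The formula goes back to \cite{KW, FP}, and to
\cite[Theorem~5.3]{WZ} in the super case. We derive it by moving a
highest weight vector along a chain of positive systems, in the
manner of the simplicity criteria for baby Verma modules of Rudakov
\cite{Ru} and Zhao \cite[Section~4]{Z}. Such chains also occur in
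\cite[Lemma~8.4]{FP} and \cite[Lemma~5.5]{WZ}. Ours is cut out by a
line in a real vector space, so that no simple roots or reflections
are needed.

Finally, Section~\ref{sec:D} deals with $D(2,1;\alpha)$ for arbitrary
$\alpha$. It is not needed for Theorem~\ref{th:main}.

\subsection{}
All Lie superalgebras and their modules are finite-dimensional and
$\Z_2$-graded. In an associative superalgebra, $[\cdot,\cdot]$ is the
supercommutator.

\section{Preliminaries on basic classical Lie superalgebras}
\label{sec:basics}

\subsection{The PBW theorem}
Let $\fa$ be a restricted Lie superalgebra and $\chi\in\ev\fa^*$.
Then $U_\chi(\fa)$ is the quotient of $U(\fa)$ by the relations
$x^p=x^{[p]}+\chi(x)^p$ for $x\in\ev\fa$. By the PBW theorem, the
ordered monomials in a homogeneous basis of $\fa$, with exponents
$<p$ for even vectors and $<2$ for odd ones, form a basis of
$U_\chi(\fa)$. Equivalently, for the filtration by length,
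\begin{equation}\label{eq:gr}
\operatorname{gr}U_\chi(\fa)\cong
S(\ev\fa)/(x^p \mid x\in\ev\fa)\otimes\textstyle\bigwedge(\od\fa).
\end{equation}

\subsection{The root data}\label{sec:roots}
If $p\nmid m-n$, then $\gl(m|n)=\fsl(m|n)\oplus KI$ as restricted Lie
superalgebras. Letting $I$ act by zero extends modules and
$p$-characters from $\fsl(m|n)$ to $\gl(m|n)$ without changing
$d_0|d_1$. So from now on $\g$ is a Lie superalgebra in Table~1 other
than $\fsl(m|n)$. The following facts are read off from the usual
constructions \cite{Kac, SNR, Mu}.

We have $\ev\g=\Lie G$, where $G$ is one of
\[
GL_m\times GL_n,\quad SO_m\times Sp_{2n},\quad SL_2^3,\quad
Spin_7\times SL_2,\quad G_2\times SL_2 .
\]
The prime $p$ is good for $G$. The group $G$ acts on $\g$ by
restricted automorphisms, with differential $\ad$, and it preserves a
nondegenerate even supersymmetric invariant form $(\cdot,\cdot)$. We
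may therefore replace $\chi$ by a $G$-conjugate whenever convenient.

Fix a maximal torus $T\subset G$ and put $\h=\Lie T$. Then
$\g=\h\oplus\bigoplus_{\beta\in\Phi}\g_\beta$, where $\Phi=-\Phi$ is
a set of nontrivial characters of $T$ and $\dim\g_\beta=1$. We write
$d\beta\in\h^*$ for the differential of $\beta$, and we regard
cocharacters of $T$ as linear functions on characters.

Call $\beta\in\Phi$ {\em indivisible} if $\beta/2\notin\Phi$. Two
proportional indivisible roots are equal or opposite. For $\beta$
indivisible, choose nonzero $e_\beta\in\g_\beta$ and
$f_\beta\in\g_{-\beta}$, and put $h_\beta=[e_\beta,f_\beta]$. There
are three types of indivisible roots, and to each we attach an
integer $N_\beta$:
\begin{enumerate}
\item[(i)] $\beta$ is even, and $N_\beta=p$. Here $e_\beta,f_\beta$
generate $\fsl(2)$, and we normalize so that $d\beta(h_\beta)=2$.
\item[(ii)] $\beta$ is odd, $2\beta\notin\Phi$, and $N_\beta=2$.
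\item[(iii)] $\beta$ is odd, $2\beta\in\Phi$, and $N_\beta=2p$. Here
$e_\beta,f_\beta$ generate $\osp(1|2)$, and we normalize so that
$d\beta(h_\beta)=1$.
\end{enumerate}
In types (i) and (iii), $h_\beta$ is the differential of a coroot of
$G$, whence
\begin{equation}\label{eq:toral}
h_\beta^{[p]}=h_\beta .
\end{equation}
Unless $\g=D(2,1;\alpha)$ with $\alpha\notin\Fp$, the superalgebra
$\g$ is defined over $\Fp$ with $T$ split. We then take
$e_\beta,f_\beta$ rational over $\Fp$, and \eqref{eq:toral} holds in
type (ii) as well.

\subsection{A normal form for $p$-characters}\label{sec:normal}
We quote two facts about a connected reductive group $L$ over $K$.
\begin{enumerate}
\item[(R1)] Each element of $\Lie L$ has a Jordan decomposition
$s+X$, compatible with all rational representations, and its
semisimple part $s$ lies in the Lie algebra of a maximal torus
\cite[4.4, 11.8]{Bo}.
\item[(R2)] If $p$ is good for $L$ and $X\in\Lie L$ is nilpotent,
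there is a cocharacter $\gamma$ of $L$ with $\Ad\gamma(c)X=c^2X$ for
all $c\in K^\times$ \cite[5.3]{Jan}.
\end{enumerate}

\begin{lemma}\label{lem:levi}
For each $s\in\h$ there is a cocharacter $\phi$ of $T$ such that, for
$\beta\in\Phi$, we have $\phi(\beta)=0$ if and only if $d\beta(s)=0$.
\end{lemma}

\begin{proof}
Let $\Phi_s=\{\beta\in\Phi\mid d\beta(s)=0\}$. It is enough to show
that $\Phi\cap\Q\Phi_s=\Phi_s$. Suppose that the roots, some of them
possibly doubled, can be written in coordinates as the rows of an
integer matrix whose nonzero minors are prime to $p$. By Cramer's
rule, each $\beta\in\Phi\cap\Q\Phi_s$ then satisfies
$D\beta\in\Z\Phi_s$ for some $D$ prime to $p$, so that
$d\beta(s)=0$.

For $\gl$, for $\osp$, and for $D(2,1;\alpha)$, which has the root
system of $\osp(4|2)$, every root has the form $\pm\ep_i\pm\ep_j$,
$\pm\ep_i$ or $\pm2\ep_i$. Now a square integer matrix in which the
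absolute values in each row add up to at most $2$ has determinant $0$
or $\pm2^j$. Indeed, after at most one column operation the first row
has at most one nonzero entry, and expansion along it leaves a matrix
of the same kind.

For $F(4)$, with the odd roots doubled, the usual coordinates give
vectors of length $\le2$ in $\Z^4$. For $G(3)$, the basis
$\ep_1,\ep_2,\delta$ gives vectors of length $\le\sqrt5$ in $\Z^3$.
By Hadamard's inequality all minors have absolute value at most
$16<p$.
\end{proof}

Let $\chi\in\ev\g^*$. By (R1) we may assume that $\chi=(s+X,\cdot)$,
where $s\in\h$, $X$ is nilpotent and $[s,X]=0$. Take $\phi$ as in
Lemma~\ref{lem:levi} and write
\[
\g=\fu^-\oplus\fl\oplus\fu
\]
according as the $\phi$-degree is negative, zero or positive. Then
$\fl$ is the centralizer of $s$, so $X\in\ev\fl$. We have
$\ev\fl=\Lie L$, where $L$ is the Levi subgroup of $G$ centralizing
$\phi$. The prime $p$ is good for $L$, and $L$ fixes $s$ because $T$
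and the root subgroups of $L$ do. Take $\gamma$ as in (R2). After
conjugating $X$ and $\gamma$ by $L$, we may assume that $\gamma$ is a
cocharacter of $T$. As the form is $T$-invariant, $\chi$ agrees with
$(s,\cdot)$ on $\h$, and
\begin{align}
&\chi(\g_\beta)=0\quad\text{unless }\phi(\beta)=0
 \text{ and }\gamma(\beta)=-2, \label{eq:support}\\
&\chi(h_\beta)=d\beta(s)\,(e_\beta,f_\beta)\ne0
 \quad\text{if $\beta$ is indivisible and }\phi(\beta)\ne0.
 \label{eq:nonzero}
\end{align}
We say that such a $\chi$ is in {\em normal form}.

\section{The Super KW Property for nilpotent $p$-characters}
\label{sec:nil}

\subsection{Modules over Weyl-Clifford superalgebras}
The next lemma is well known.

\begin{lemma}\label{lem:WC}
Let $B$ be an even skew-supersymmetric bilinear form of rank
$r_0|r_1$ on a finite-dimensional superspace $E$. Let $W$ be a
finite-dimensional superspace and $\rho:E\to\End W$ an even linear
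map such that $[\rho(x),\rho(y)]=B(x,y)$ for all $x,y\in E$. Then
$p^{r_0/2}2^{\lceil r_1/2\rceil}$ divides $\dim W$.
\end{lemma}

\begin{proof}
We use induction on $r_0+r_1$, and we may assume that $W$ is
irreducible. Rank $0|0$ is trivial. In rank $0|1$ there is an odd $y$
with $2\rho(y)^2=B(y,y)\ne0$. Then $\rho(y)$ interchanges $\ev W$ and
$\od W$ bijectively, so $\dim W$ is even.

In all other cases there are $x,y$ of the same parity with $B(x,y)=1$
and $B(x,x)=B(y,y)=0$. If they are odd, put $q=2$, $a=\rho(x)$ and
$b=\rho(y)$. If they are even, then $\rho(x)^p$ and $\rho(y)^p$
commute with $\rho(E)$ and so are scalars, say $\mu^p$ and $\nu^p$.
In this case put $q=p$, $a=\rho(x)-\mu$ and $b=\rho(y)-\nu$. Either
way,
\[
[a,b]=1,\qquad a^q=b^q=0 .
\]
These relations define an algebra of dimension at most $q^2$. It has
the simple module $K[z]/(z^q)$, with $a=d/dz$ and $b=z$, and so it is
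the matrix algebra $M_q(K)$. Hence $\dim W=q\dim\ker a$. The subspace
$\ker a$ is graded and stable under $\rho(\{x,y\}^\perp)$. On
$\{x,y\}^\perp$ the rank of $B$ is smaller by $2|0$ if $q=p$, and by
$0|2$ if $q=2$. The lemma follows by induction.
\end{proof}

\subsection{A degeneration of modules}

\begin{theorem}\label{th:graded}
Let $\fa=\bigoplus_{i\in\Z}\fa(i)$ be any $\Z$-graded restricted Lie
superalgebra, with $\ev{\fa(i)}^{[p]}\subset\fa(pi)$. Suppose that
$\chi\in\ev\fa^*$ vanishes on $\fa(i)$ for all $i<-2$. Let
$\eta\in\ev\fa^*$ agree with $\chi$ on $\fa(-2)$ and vanish on the
other $\fa(i)$. Then $\kappa(\fa,\eta)$ divides the dimension of
every $U_\chi(\fa)$-module $M$.
\end{theorem}

\begin{proof}
For $x\in\fa(i)$ define an operator on $M\otimes K[t,t^{-1}]$ by
\[
\tilde x=t^{i+1}\bigl(x-\eta(x)\bigr),
\]
and extend $x\mapsto\tilde x$ linearly. Let $y\in\fa(j)$. Since
$\eta([x,y])=0$ unless $i+j=-2$,
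\begin{equation}\label{eq:bracket}
[\tilde x,\tilde y]=t^{i+j+2}[x,y]=\eta([x,y])+t\,\widetilde{[x,y]}.
\end{equation}
If $x$ is even, then $\eta(x^{[p]})=0$ because $pi\ne-2$, and so
\begin{equation}\label{eq:power}
\tilde x^{\,p}=t^{p-1}\,\widetilde{x^{[p]}}
 +t^{p(i+1)}\bigl(\chi(x)-\eta(x)\bigr)^p .
\end{equation}
The last term vanishes for $i\le-2$. Thus no negative power of $t$
occurs as a coefficient on the right of \eqref{eq:bracket} or
\eqref{eq:power}.

Let $R$ be the $K[t]$-algebra generated by all $\tilde x$. Fix a
homogeneous basis $x_1,\dots,x_r$ of $\fa$. By \eqref{eq:bracket} and
\eqref{eq:power}, $R$ is spanned over $K[t]$ by the finitely many
monomials $\tilde x_1^{j_1}\cdots\tilde x_r^{j_r}$ with exponents
$<p$. Hence $\Lambda=R\,(M\otimes1)$ is a finitely generated
$K[t]$-submodule of $M\otimes K[t,t^{-1}]$. It contains
$M\otimes K[t]$, so it is free of rank $\dim M$.

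The superspace $W=\Lambda/t\Lambda$ therefore has dimension $\dim M$.
By \eqref{eq:bracket}, the operators induced on $W$ satisfy
$[\tilde x,\tilde y]=\eta([x,y])$. Now apply Lemma~\ref{lem:WC}.
\end{proof}

\begin{corollary}\label{cor:nil}
Let $\g$ be as in Table~1 and $\chi=(X,\cdot)$ with $X\in\ev\g$
nilpotent. Then $(\g,\chi)$ has the Super KW Property.
\end{corollary}

\begin{proof}
Grade $\g$ by a cocharacter of $G$ as in (R2). Then $\chi$ is
supported on $\g(-2)$, and Theorem~\ref{th:graded} applies with
$\eta=\chi$.
\end{proof}

\begin{remark}
This argument uses only that $p$ is odd and good for $G$, and that
$\ev\g$ has a nondegenerate $G$-invariant form. With $\od\g=0$ it
proves Premet's theorem for nilpotent $p$-characters under these
hypotheses.
\end{remark}

\section{The Super KW Property for general $p$-characters}
\label{sec:gen}

Throughout this section $\chi$ is in normal form, and we keep the
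notation of Section~\ref{sec:normal}.

\subsection{A dimension formula}
Consider the following condition on a $U_\chi(\g)$-module $M$:
\begin{equation}\label{eq:inv}
h_\beta\text{ is invertible on $M$ for each $\beta$ of type (ii)
with }\phi(\beta)>0 .
\end{equation}

\begin{lemma}\label{lem:rankone}
Let $M$ be a $U_\chi(\g)$-module.
\begin{enumerate}
\item[(a)] If $\g$ is as in Theorem~\ref{th:main}, then
\eqref{eq:inv} holds.
\item[(b)] Assume \eqref{eq:inv}. Let $\beta$ be indivisible with
$\phi(\beta)>0$, and let $0\ne v\in M$ be an $\h$-eigenvector with
$e_\beta v=0$. Then $f_\beta^{N_\beta-1}v\ne0$ and
$f_\beta^{N_\beta}v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi(\beta)>0$ and let $\la$ be an eigenvalue of $h_\beta$ on
$M$. Whenever \eqref{eq:toral} holds, we have
$\la^p-\la=\chi(h_\beta)^p\ne0$ by \eqref{eq:nonzero}, and so
$\la\notin\Fp$. This gives (a).

For (b), let $h_\beta v=\la v$. Induction on $j$ shows that
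$e_\beta f_\beta^jv=a_jf_\beta^{j-1}v$ for $0<j<N_\beta$, where in
the three types
\[
\text{(i) } a_j=j(\la-j+1);\qquad
\text{(ii) } a_1=\la;\qquad
\text{(iii) } a_{2l}=-l,\ \ a_{2l+1}=\la-l .
\]
These scalars are nonzero, because $\la\notin\Fp$ in types (i) and
(iii), and $\la\ne0$ in type (ii). Hence $f_\beta^{N_\beta-1}v\ne0$.
Finally, an even root vector $x\in\fu^-$ has $x^{[p]}=0$ and
$\chi(x)=0$, so $x^p=0$ in $U_\chi(\g)$. As
$f_\beta^2=\frac12[f_\beta,f_\beta]$ for $\beta$ odd, we get
$f_\beta^{N_\beta}=0$ in each type.
\end{proof}

\begin{proposition}\label{prop:dim}
Let $M$ be a simple $U_\chi(\g)$-module satisfying \eqref{eq:inv},
and let $V$ be the $U_\chi(\fl)$-module $\{v\in M\mid\fu v=0\}$. Then
\[
\dim M=p^{\dim\ev\fu}\,2^{\dim\od\fu}\dim V .
\]
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:dim}}
Let $\beta_1,\dots,\beta_k$ be the indivisible roots on which $\phi$
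is positive, and write $e_i,f_i,N_i$ for
$e_{\beta_i},f_{\beta_i},N_{\beta_i}$. Choose a generic real linear
function $\psi$ on $\R\Phi$ close to $\gamma$. Then $\psi(\beta)<0$
whenever $\gamma(\beta)=-2$, and the numbers
$c_i=\psi(\beta_i)/\phi(\beta_i)$ are distinct. Number the roots so
that $c_1<\dots<c_k$, and put $c_0=-\infty$, $c_{k+1}=\infty$. For
$c\in\R$ define the restricted subalgebra
\[
\fn(c)=\bigoplus_{\psi(\beta)>c\,\phi(\beta)}\g_\beta .
\]
It is constant for $c_i<c<c_{i+1}$, and we call this value $\fn_i$.
The only roots on which $\psi-c_i\phi$ vanishes are the multiples of
$\beta_i$. Therefore
\begin{equation}\label{eq:wall}
\begin{gathered}
\fn(c_i)+Ke_i\subset\fn_{i-1},\qquad
[\fn(c_i),f_i]\subset\fn(c_i),\\
\fn_i\text{ is generated by $\fn(c_i)$ and $f_i$.}
\end{gathered}
\end{equation}

We have $\fu\subset\fn_0\subset\fl\oplus\fu$. By \eqref{eq:support},
$\chi$ vanishes on $\fn_0$ and on $\fu^-$. The algebras $U_0(\fn_0)$
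and $A=U_0(\fu^-)$ are finite-dimensional, and they are graded (by
$\psi-c\phi$ with $c<c_1$, and by $-\phi$) with generators of
positive degree. So their augmentation ideals are nilpotent, and each
nonzero module over either has a nonzero invariant vector. In
particular $V\ne0$. Set
\[
\omega=f_k^{N_k-1}\cdots f_1^{N_1-1}\in A .
\]

\smallskip
{\em Step 1: $[\fl,\omega]\subset K\omega$, and
$\{a\in A\mid\fu^-a=0\}=K\omega$.}
The monomials $f_k^{j_k}\cdots f_1^{j_1}$ with $0\le j_i<N_i$ form a
PBW basis of $A$. Thus $\omega$ spans the component of $A$ of lowest
$\phi$-degree, which gives $[\fl,\omega]\subset K\omega$ and
$\fu^-\omega=0$. If $a\ne0$ and $\fu^-a=0$, then the symbol of $a$ in
\eqref{eq:gr} is killed by all the generators, so it is a multiple of
the monomial of greatest length. Hence the space of such $a$ meets
the span of the shorter monomials, a hyperplane, only in $0$. So this
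space is $K\omega$.

\smallskip
{\em Step 2: $\omega$ is injective on $V$.}
By Step~1, the kernel of $\omega$ on $V$ is stable under
$\fl\oplus\fu\supset\h\oplus\fn_0$. If it is nonzero, it contains an
$\h$-eigenvector $v_0\ne0$ with $\fn_0v_0=0$. Define the
$\h$-eigenvectors $v_i=f_i^{N_i-1}v_{i-1}$. Suppose that
$v_{i-1}\ne0$ and $\fn_{i-1}v_{i-1}=0$. By
Lemma~\ref{lem:rankone}(b), $v_i\ne0$ and $f_iv_i=0$. By
\eqref{eq:wall}, $\fn(c_i)v_i=0$, and so $\fn_iv_i=0$. By induction
$\omega v_0=v_k\ne0$, a contradiction.

\smallskip
{\em Step 3: the action map $A\otimes V\to M$ is bijective.}
Its kernel is an $A$-submodule. If nonzero, the kernel would contain
a nonzero vector killed by $\fu^-$. By Step~1 this vector has the
form $\omega\otimes v$, contrary to Step~2. By the PBW theorem the
image $AV$ equals $U_\chi(\g)V$, which is $M$ since $M$ is simple.

As $\dim A=p^{\dim\ev\fu}2^{\dim\od\fu}$, the proposition follows.
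\qed

\subsection{Proof of Theorem~\ref{th:main}}
By Lemma~\ref{lem:rankone}(a), it suffices to prove the following.

\begin{theorem}\label{th:general}
If a $U_\chi(\g)$-module $M$ satisfies \eqref{eq:inv}, then
$\kappa(\g,\chi)$ divides $\dim M$.
\end{theorem}

\begin{proof}
Condition \eqref{eq:inv} passes to composition factors, so we may
assume that $M$ is simple. Grade $\fl$ by $\gamma$. On $\fl$, the
form $(s,\cdot)$ is supported in degree $0$, and $\eta=(X,\cdot)$ is
supported in degree $-2$. By Theorem~\ref{th:graded},
$\kappa(\fl,\eta)$ divides $\dim V$.

By (R1), $\g_\chi=\ker\ad(s+X)=\fl\cap\ker\ad X$. This equals
$\fl_\eta$, because $(\cdot,\cdot)$ is nondegenerate on $\fl$.
Therefore
\[
\kappa(\g,\chi)=p^{\dim\ev\fu}\,2^{\dim\od\fu}\,\kappa(\fl,\eta),
\]
and this divides $\dim M$ by Proposition~\ref{prop:dim}.
\end{proof}

\section{The Lie superalgebras $D(2,1;\alpha)$}\label{sec:D}

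\subsection{The exceptional $p$-characters}
Let $\g=D(2,1;\alpha)$, with $p>3$ and $\alpha\in K\setminus\{0,-1\}$
arbitrary. We recall its structure from \cite[Section~4.2]{Mu}. The
even part is a sum of three copies of $\fsl(2)$, with standard bases
$E_i,H_i,F_i$ and roots $\pm2\ep_i$. The odd part is
$K^2\otimes K^2\otimes K^2$. Put
$(\sigma_1,\sigma_2,\sigma_3)=(-1-\alpha,1,\alpha)$. For an odd root
$\beta=\pm\ep_1\pm\ep_2\pm\ep_3$ we may take
\begin{equation}\label{eq:hbeta}
h_\beta=\pm\sigma_1H_1\pm\sigma_2H_2\pm\sigma_3H_3,
\end{equation}
with the same signs.

For $\chi\in\ev\g^*$ put $\Delta_i=\chi(H_i)^2+4\chi(E_i)\chi(F_i)$.
These scalars are invariant under $G$. Call $\chi$ {\em exceptional}
if $d_1=8$ and there are $\la_1,\la_2,\la_3\in K$ with
\begin{equation}\label{eq:exc}
(\la_i^p-\la_i)^2=\Delta_i^p\quad(i=1,2,3),\qquad
\sigma_1\la_1+\sigma_2\la_2+\sigma_3\la_3=0 .
\end{equation}

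\begin{theorem}\label{th:D}
The pair $(D(2,1;\alpha),\chi)$ has the Super KW Property if and only
if $\chi$ is not exceptional. If $\chi$ is exceptional, then
$U_\chi(\g)$ has a module of dimension $8p^3$.
\end{theorem}

\subsection{Proof of Theorem~\ref{th:D}}
Two nonzero elements of $\fsl(2)$ with the same determinant are
conjugate. So we may conjugate $\chi$ to satisfy
\begin{equation}\label{eq:form}
\chi(E_i)=0,\qquad
\chi(F_i)=1\text{ if $\chi$ is nonzero on the $i$th copy of }\fsl(2),
\end{equation}
and in doing so we may take $\chi(H_i)$ to be either square root of
$\Delta_i$.

\smallskip
{\em Case 1: $\chi$ is exceptional.}
Let $\la\in\h^*$ take the values $\la_1,-\la_2,-\la_3$ on
$H_1,H_2,H_3$. Arrange \eqref{eq:form} with
$\chi(H_i)^p=\la(H_i)^p-\la(H_i)$. Define a linear function $\theta$
by $\theta(\ep_1)=2$ and $\theta(\ep_2)=\theta(\ep_3)=1$. Then
\[
\fq=\h\oplus\bigoplus_{\theta(\beta)\ge0}\g_\beta
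\]
is a restricted subalgebra of codimension $3|3$, and $\ev\fq$ is
spanned by the $H_i$ and $E_i$. The only opposite roots in $\fq$ are
$\pm\beta_0$, where $\beta_0=\ep_1-\ep_2-\ep_3$. By \eqref{eq:hbeta}
and \eqref{eq:exc}, $\la(h_{\beta_0})=0$. Hence $\la$, extended by
zero on the root spaces, defines a one-dimensional
$U_\chi(\fq)$-module. The induced $U_\chi(\g)$-module has dimension
$8p^3$, whereas $16$ divides $\kappa(\g,\chi)$.

\smallskip
{\em Case 2: $d_1=8$ and $\chi$ is not exceptional.}
Put $\chi$ in normal form. By \eqref{eq:support} we have
$\chi(E_i)\chi(F_i)=0$, so $\Delta_i=\chi(H_i)^2$. If $\la$ is a
weight of $\h$ on a $U_\chi(\g)$-module, then the scalars
$\pm\la(H_i)$ solve the first three equations in \eqref{eq:exc} for
every choice of signs. So they do not solve the last one, and
$\la(h_\beta)\ne0$ for all odd $\beta$. Thus \eqref{eq:inv} holds,
and Theorem~\ref{th:general} applies.

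\smallskip
{\em Case 3: $d_1<8$.}
Write $\chi=(x_1+x_2+x_3,\cdot)$ with $x_i$ in the $i$th copy of
$\fsl(2)$. Let $r$ be the number of nonzero $x_i$; we may assume that
$r>0$. Then $d_0=2r$, and $d_1$ is the rank of $x_1+x_2+x_3$ on
$\od\g$.

Arrange \eqref{eq:form}, grade $\g$ by giving each $\ep_i$ degree
$1$, and apply Theorem~\ref{th:graded}. Here $\eta=(Y,\cdot)$, where
$Y$ is a sum of nonzero multiples of $r$ of the $E_i$. Its rank on
$\ev\g$ is $2r$. On $\od\g$ it acts like multiplication by
$z_1+\dots+z_r$ on $K[z_1,z_2,z_3]/(z_1^2,z_2^2,z_3^2)$, which has
rank $4,4,5$ for $r=1,2,3$. So every $U_\chi(\g)$-module has
dimension divisible by $4p^r$, and by $8p^3$ if $r=3$. It remains to
check that $d_1\le6$, and that $d_1\le4$ if $r\le2$.

If all three $x_i$ are nonzero and nilpotent, then $\chi=\eta$ and
$d_1=5$. Otherwise one of them, say $x_3$, is diagonalizable with
eigenvalues $\pm a$, and we may take $x_3=0$ if $r\le2$. Let $Z$ be
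the action of $x_1+x_2$ on $K^2\otimes K^2$. It is skew-adjoint for a
nondegenerate symmetric form. Hence $\rk Z$ is even and
$\rk(Z+a)=\rk(Z-a)$. So $d_1=\rk(Z+a)+\rk(Z-a)$ is even, and it is
divisible by $4$ if $r\le2$. Since $d_1<8$, the proof is complete.
\qed

\subsection{A counterexample}

\begin{example}\label{ex:counter}
Let $\alpha\notin\Fp$. Define $\chi$ by
$\chi(H_2)^p=\alpha^p-\alpha\ne0$, with $\chi$ zero on the other
eight basis vectors of $\ev\g$. By \eqref{eq:hbeta},
$\chi(h_\beta)\ne0$ for every odd root $\beta$. So $d_0|d_1=2|8$ and
$\kappa(\g,\chi)=16p$. The triple $(0,\alpha,-1)$ solves
\eqref{eq:exc}. Thus $\chi$ is exceptional, and $U_\chi(\g)$ has a
module of dimension $8p^3$.
\end{example}

\begin{remark}
The proof of \cite[Lemma~5.4]{WZ} treats the subalgebra $\fsl(1|1)$
attached to a root of type (ii) with $h^{[p]}=h$. By
\eqref{eq:hbeta}, no nonzero multiple of $h_\beta$ satisfies this
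equation when $\alpha\notin\Fp$. This accounts for the discrepancy
with \cite[Theorem~5.6]{WZ}. Nilpotent $p$-characters are not
affected, by Corollary~\ref{cor:nil}. For Lie algebras, failures of
Kac-Weisfeiler divisibility caused by the choice of $p$-map are
studied by Shi \cite{Shi}.
\end{remark}

\begin{thebibliography}{ABCD}

\bibitem{Bo} A. Borel, {\em Linear algebraic groups}, second edition,
Graduate Texts in Math. {\bf 126}, Springer, New York, 1991.

\bibitem{FP} E. Friedlander and B. Parshall, {\em Modular
representation theory of Lie algebras}, Amer. J. Math. {\bf 110}
(1988), 1055--1093.

\bibitem{GG} W.L. Gan and V. Ginzburg, {\em Quantization of Slodowy
slices}, Int. Math. Res. Not. (2002), no.~5, 243--255.

\bibitem{Jan} J. Jantzen, {\em Nilpotent orbits in representation
theory}, in: Lie theory, 1--211, Progr. Math. {\bf 228},
Birkh\"auser, Boston, 2004.

\bibitem{Kac} V. Kac, {\em Lie superalgebras}, Adv. Math. {\bf 26}
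(1977), 8--96.

\bibitem{Lo} I. Losev, {\em Quantized symplectic actions and
$W$-algebras}, J. Amer. Math. Soc. {\bf 23} (2010), 35--59.

\bibitem{Mu} I. Musson, {\em Lie superalgebras and enveloping
algebras}, Graduate Studies in Math. {\bf 131}, Amer. Math. Soc.,
Providence, 2012.

\bibitem{Pr1} A. Premet, {\em Irreducible representations of Lie
algebras of reductive groups and the Kac-Weisfeiler conjecture},
Invent. Math. {\bf 121} (1995), 79--117.

\bibitem{Pr2} A. Premet, {\em Special transverse slices and their
enveloping algebras}, Adv. Math. {\bf 170} (2002), 1--55.

\bibitem{PS} A. Premet and S. Skryabin, {\em Representations of
restricted Lie algebras and families of associative
$\mathcal L$-algebras}, J. Reine Angew. Math. {\bf 507} (1999),
189--218.

\bibitem{Ru} A. Rudakov, {\em On representations of classical
semisimple Lie algebras of characteristic $p$}, Math. USSR Izv.
{\bf 4} (1970), 741--749.

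\bibitem{SNR} M. Scheunert, W. Nahm and V. Rittenberg,
{\em Classification of all simple graded Lie algebras whose Lie
algebra is reductive I, II}, J. Math. Phys. {\bf 17} (1976),
1626--1639, 1640--1644.

\bibitem{Shi} Y. Shi, {\em Simple modules of restricted Lie
algebras}, arXiv:2612.08351, 2026.

\bibitem{Skr} S. Skryabin, {\em Representations of the Poisson
algebra in prime characteristic}, Math. Z. {\bf 243} (2003),
563--597.

\bibitem{WZ} W. Wang and L. Zhao, {\em Representations of Lie
superalgebras in prime characteristic I}, Proc. London Math. Soc.
{\bf 99} (2009), 145--167, arXiv:0808.0046.

\bibitem{KW} B. Weisfeiler and V. Kac, {\em On irreducible
representations of Lie $p$-algebras}, Funct. Anal. Appl. {\bf 5}
(1971), 111--117.

\bibitem{Z} L. Zhao, {\em Representations of Lie superalgebras in
prime characteristic III}, Pacific J. Math. {\bf 248} (2010),
493--510, arXiv:0910.2077.

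\end{thebibliography}
\end{document}
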